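\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{exa}[thm]{Example}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\def\C{\mathbb C} \def\Z{\mathbb Z} \def\P{\mathbb P}
\def\O{\mathcal O} \def\T{\mathcal T}
\def\s{\sigma} \def\e{\varepsilon}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator*{\holim}{holim}

\begin{document}
\title[Pluricanonical representations of Enriques varieties]{Pluricanonical representations of Enriques varieties and Calabi--Yau quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the whole birational automorphism group of an $n$-dimensional Enriques variety of Calabi--Yau type acts on bi-canonical forms through a group of order dividing $2^n$. This is sharp in every even dimension. For any non-trivial free quotient of an odd-dimensional Calabi--Yau manifold, we bound the canonical representation explicitly in terms of the dimension and the order of any one non-trivial Sylow subgroup of the fundamental group. We also show that Ohashi's three types of automorphisms of Enriques surfaces persist in all even dimensions, as the finite automorphisms of index greater than $2^{n-2}$. The bounds come from a relation among the determinants of a birational map on the cohomology of vector bundles.
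\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a smooth projective variety whose canonical class has finite order $d\geq 1$. The group $\Bir(Y)$ of birational automorphisms acts on the line $H^0(\O_Y(dK_Y))$. This is the \emph{pluricanonical representation}, and its image is finite \cite[Theorem 14.10]{Ue}. The \emph{index} $I(\s)$ of $\s\in\Bir(Y)$ is the order of its image; $\s$ itself may have infinite order. We study the index when $Y=X/G$ is a free quotient of a Calabi--Yau manifold $X$ of dimension $n$ by a finite group $G\neq 1$. If $n$ is odd, then $d=1$. If $n$ is even, then $|G|=d=2$, and we call $Y$ an \emph{Enriques variety} (of Calabi--Yau type, cf.\ \cite{BNS,OS}). For $n=2$ these are the Enriques surfaces.

Ohashi \cite{Oh} showed that a finite automorphism of an Enriques surface with $I>1$ has $(\ord,I)=(4,2)$, $(8,4)$ or $(8,2)$. Brandhorst, Rams and Shimada \cite[Question 1.4]{BRS} asked about the image of the full automorphism group. In arbitrary dimension, it was proved recently that the index is bounded in terms of $n$ and $d$; see \cite{OAI} and \cite[Corollary 1.5]{HLS}. That bound is not explicit. It must grow at least doubly exponentially with $n$, by the examples of Esser, Totaro and Wang \cite{ETW} and Singh \cite{Si}.

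We show that a non-trivial finite fundamental group forces a much smaller bound, which for Enriques varieties can be found exactly. We begin with the extremal examples. Their smooth models are constructed in Section \ref{models}. We write $\zeta_N=\exp(2\pi\sqrt{-1}/N)$.

\begin{exa}\label{fermat}
Let $p$ be a prime and $h\geq0$ an integer such that $n=(h+1)(p-1)-1\geq 2$. The hypersurface
\[1+\sum_{i=0}^{h}\sum_{j=1}^{p-1}x_{ij}^{\,p^{h+1-i}}=0\]
has a Calabi--Yau compactification $X$ on which $\e\colon x_{ij}\mapsto\zeta_p^jx_{ij}$ generates a free action of $\Z/p$. Multiplication of the single coordinate $x_{01}$ by $\zeta_{p^{h+1}}$ induces an automorphism $\s_1$ of $Y=X/\e$. For odd $n$ it has index $p^{(n+1)/(p-1)}$.

For $p=2$ every $n\geq2$ occurs, and after renaming the variables the equation reads
\[1+x_1^2+x_2^4+\dots+x_{n+1}^{2^{n+1}}=0.\]
If $n$ is even, then $Y$ is an Enriques variety, and $\s_1$ has order $2^{n+1}$ and index $2^n$.
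\end{exa}

\begin{exa}\label{swap}
Let $n\geq 2$ be even and $N=2^n$. The hypersurface
\[1+s_1^N+s_2^N-s_1^Ns_2^N+\sum_{i=1}^{n-1}x_i^{\,2^{n-i}}=0\]
has a Calabi--Yau compactification on which the negation $\e$ of all coordinates acts freely. The map $(s_1,s_2,x)\mapsto(s_2,\zeta_Ns_1,x)$ induces an automorphism $\s_2$ of the Enriques quotient, of order $2^{n+1}$ and index $2^{n-1}$.
\end{exa}

Our main results are the following two theorems.

\begin{thm}\label{even}
Let $Y$ be an Enriques variety of dimension $n$. Then $I(\s)$ divides $2^n$ for every $\s\in\Bir(Y)$. Conversely, for every even $n\geq2$, each divisor of $2^n$ is the index of an automorphism of an Enriques variety of dimension $n$.
\end{thm}

\begin{thm}\label{odd}
Let $Y=X/G$ be a free quotient of a Calabi--Yau manifold of odd dimension $n$. Let $p$ be any prime dividing $|G|$, let $q$ be the order of a Sylow $p$-subgroup of $G$, and put $\nu=\lfloor (n+1)/(p-1)\rfloor$.
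\begin{enumerate}
\item For every $\s\in\Bir(Y)$, the index $I(\s)$ divides $(q-1)p^{\nu}$.
\item If $\s$ induces an inner automorphism of $\pi_1(Y)=G$, then $I(\s)$ divides $p^\nu$. In particular, such a $\s$ has index $1$ unless $G$ is a $p$-group with $p\leq n+2$.
\end{enumerate}
Whenever $p-1$ divides $n+1$, the value $p^\nu$ in (2) is attained with $G=\Z/p$.
\end{thm}

The existence statements follow from Example \ref{fermat} and the powers of $\s_1$. For finite automorphisms of Enriques varieties, we can also determine the order when the index is large. The case $n=2$ of the next statement is \cite[Theorem 1.4]{Oh}.

\begin{thm}\label{clsn}
Let $\s$ be an automorphism of finite order of an Enriques variety of dimension $n$. If $I(\s)>1$, then $2I(\s)$ divides $\ord(\s)$. If $I(\s)>2^{n-2}$, then
\[(\ord(\s),I(\s))=(2^n,2^{n-1}),\quad (2^{n+1},2^n)\quad\text{or}\quad(2^{n+1},2^{n-1}).\]
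These three values are realized in every even dimension, by $\s_1^2$, $\s_1$ and $\s_2$.
\end{thm}

The method also covers the other usual generalizations of Enriques surfaces, including the Enriques manifolds of \cite{OS}. No assumption on the deformation type is needed.

\begin{thm}\label{others}
For $d\geq2$ put $M=\prod_{p\mid d}p^{\lfloor n/(p-1)\rfloor}$, the product being over primes.
\begin{enumerate}
\item Let $Y$ be a smooth projective $n$-fold with $K_Y$ of order $d$ and $H^i(\O_Y)=0$ for all $i>0$. Then $I(\s)$ divides $M$ for every $\s\in\Bir(Y)$.
\item Let $Y$ be a free quotient of a projective irreducible symplectic manifold $X$ of dimension $n=2m$ by a group of order $d$. Then any lift to $X$ of an element of $\Bir(Y)$ multiplies the symplectic form by a root of unity of order dividing $(m+1)M$.
\end{enumerate}
\end{thm}

\begin{rem}
The upper bounds rest on Theorem \ref{key}. It says that the determinant of a birational map on cohomology is a polynomial of degree at most $n+1$ in the vector bundle. For isomorphisms and line bundles, this polynomiality is the cube structure of Deligne and Ducrot \cite{De,Du}, which Chinburg, Pappas and Taylor \cite{CPT} applied to unramified covers of arithmetic schemes. We need it for birational maps and bundles of any rank, with no ambiguity of sign, and we give a direct proof.

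For Enriques surfaces, the Hodge bundle on the moduli space is torsion by Borcherds' form of weight $4$ \cite{Bo}, or by Pappas' Riemann--Roch argument \cite{Pa}. These results are the surface precursors of Theorem \ref{even}. The proof of Theorem \ref{clsn} develops the use of symplectic fixed points in \cite{Oh}. Exponents of the shape $n/(p-1)$ are familiar from the $K$-theory of lens spaces \cite{Ka} and from fixed point theorems for $p$-groups \cite{KZ}.
\end{rem}

The bound of Theorem \ref{odd} (1) is attained exactly for $G=\Z/2$ in all odd dimensions, and for $G=\Z/3$ when $n\equiv1\pmod 4$ (Remark \ref{three}). We do not claim that it is optimal for every $G$, nor that Theorem \ref{others} is optimal in general. Our method gives no bound for simply connected manifolds.

For threefolds, Theorem \ref{odd} and Example \ref{fermat} with $p=2,3,5$ give the following list.

\begin{cor}
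Let $Y$ be a smooth projective threefold with $K_Y\sim0$ and finite non-trivial fundamental group. If $\s\in\Bir(Y)$ induces an inner automorphism of $\pi_1(Y)$, then
\[I(\s)\in\{1,2,3,4,5,8,9,16\},\]
and all these values occur. If $|\pi_1(Y)|\equiv2\pmod4$, then $I(\s)$ divides $16$ for every $\s\in\Bir(Y)$.
\end{cor}

Section \ref{models} justifies the examples. Section \ref{determinants} establishes the relation among determinants, from which Theorems \ref{even}, \ref{odd} and \ref{others} are deduced in Section \ref{bounds}. Theorem \ref{clsn} is proved in Section \ref{classification}.\\

\noindent{\bf Notation and Conventions:}
The ground field is $\C$. A \emph{Calabi--Yau manifold} is a simply connected smooth projective variety $X$ of dimension $n\geq2$ with $K_X\sim0$ and $H^i(\O_X)=0$ for $0<i<n$. If $\omega$ generates $H^0(\O_X(K_X))$ and $\varphi\in\Bir(X)$, we define $\lambda(\varphi)$ by $\varphi^*\omega=\lambda(\varphi)\omega$. By the holomorphic Lefschetz formula, a fixed-point-free automorphism $g$ of a Calabi--Yau manifold has $\lambda(g)=(-1)^{n+1}$.

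A birational morphism $a\colon W\to Y$ of smooth projective varieties satisfies $Ra_*\O_W=\O_Y$ and induces an isomorphism of fundamental groups. Hence $\Bir(Y)$ acts on $H^*(\O_Y)$. Moreover, if $\pi_1(Y)$ is finite, each $\s\in\Bir(Y)$ lifts to a birational automorphism of the universal cover that normalizes the covering group.

Projective bundles parametrize quotient lines, and $L^k$ denotes a tensor power.

\section{On the Fermat models}\label{models}

We compactify both examples inside towers of projective bundles. Fix $p$ and $h$, and put $m_i=p^{h+1-i}$ for $0\leq i\leq h$. The bottom of the tower is chosen as follows.
\begin{itemize}
\item In Example \ref{fermat}, let $Z_0=\P^{p-1}$ and $L_0=\O(1)$. In affine coordinates, put $F_0=1+\sum_jx_{0j}^{m_0}$.
\item In Example \ref{swap}, let $p=2$, $h=n-1$, $Z_0=\P^1\times\P^1$ and $L_0=\O(1,1)$. Put $F_0=1+s_1^N+s_2^N-s_1^Ns_2^N$.
\end{itemize}
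In both cases $F_0$ is a section of $L_0^{m_0}$ with smooth zero divisor. In the second case, this is because the divisor is the preimage under $(s_1,s_2)\mapsto(s_1^N,s_2^N)$ of a smooth $(1,1)$-curve, which is transversal to the four branch lines and misses their intersection points. The action of $\e$ lifts to an action of $\Z/p$ on $L_0$ preserving $F_0$. Its fixed points on $Z_0$ are the coordinate points, and $F_0$ does not vanish there.

For $1\leq i\leq h$ define
\[Z_i=\P(L_{i-1}^p\oplus\O^{\oplus(p-1)})\longrightarrow Z_{i-1},\qquad L_i=\O_{Z_i}(1).\]
The direct summands give fibre coordinates $u\in H^0(L_i\otimes L_{i-1}^{-p})$ and $y_1,\dots,y_{p-1}\in H^0(L_i)$. Put
\[F_i=u^{m_i}F_{i-1}+y_1^{m_i}+\dots+y_{p-1}^{m_i}\in H^0(L_i^{m_i}).\]
Extend $\e$ by $u\mapsto u$ and $y_j\mapsto\zeta_p^jy_j$. It preserves $F_i$.

\begin{prop}
The hypersurface $X=\{F_h=0\}\subset Z_h$ is a Calabi--Yau manifold of dimension $n$, and $\e$ acts freely on it.
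\end{prop}

\begin{proof}
By induction and the canonical bundle formula for projective bundles, $L_i$ is globally generated and big, and $\O(-K_{Z_i})\simeq L_i^p$.

Each divisor $\{F_i=0\}$ is smooth. Indeed, where $y_j\neq0$ we can differentiate in $y_j$. Where all $y_j$ vanish, we have $u\neq0$ and $F_{i-1}=0$, and we use the smoothness of $\{F_{i-1}=0\}$. Since $m_h=p$, the hypersurface $X$ is anticanonical, so $K_X\sim0$. The sequence $0\to\O(K_{Z_h})\to\O_{Z_h}\to\O_X\to0$ shows that $X$ is connected and that $H^i(\O_X)=0$ for $0<i<n$.

At a fixed point of $Z_{i-1}$, the automorphism $\e$ acts trivially on the fibre of $L_{i-1}^p$. So its weights on the projective fibre above that point are distinct, and it fixes only the $p$ coordinate points. By induction $F_i$ vanishes at none of them. As $p$ is prime, the action on $X$ is free.

It remains to show that $X$ is simply connected. For $h=0$ this is the Lefschetz theorem. For $h\geq1$, forgetting $y_{p-1}$ makes $X$ a cyclic cover of degree $p$ of the simply connected $n$-fold $Z'=\{y_{p-1}=0\}\subset Z_h$. It is totally branched along $D=X\cap Z'$. The divisor $D$ is smooth by the argument above, and it is nef and big, hence irreducible.

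Let $S\subset Z'$ be a general surface section, with $S=Z'$ if $n=2$. Then $S$ is simply connected, and $D\cap S$ is a smooth connected curve of positive self-intersection. By Nori's theorem \cite[Proposition 3.27]{No}, the complement of such a curve has abelian fundamental group. This group surjects onto $\pi_1(Z'\setminus D)$ by the quasi-projective Lefschetz theorem \cite[Part II, 5.1]{GM}. Since $\pi_1(Z'\setminus D)$ is normally generated by a meridian of $D$, it is generated by that meridian. The fundamental group of the unramified part of the cover is therefore generated by the $p$-th power of the meridian, which becomes trivial in $X$.
\end{proof}

Over the affine chart of $Z_0$, the locus where all the coordinates $u$ are non-zero is an affine space $\C^{n+1}$. There $F_h$ becomes the polynomial $F$ displayed in the introduction. The form $\omega$ is the residue of a top form on $Z_h$ with a simple pole along $X$ and no other zeros or poles. Hence, up to a constant,
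\[\omega=\operatorname{Res}\bigl(d\,\mathrm{vol}_{\C^{n+1}}/F\bigr).\]
A linear map of $\C^{n+1}$ preserving $F$ thus multiplies $\omega$ by its determinant.

The maps defining $\s_1$ and $\s_2$ act on $(Z_0,L_0)$ and preserve $F_0$. They lift through the tower to automorphisms of $X$ commuting with $\e$. These have orders $p^{h+1}$ and $2N$, and determinants $\zeta_{p^{h+1}}$ and $-\zeta_N$. No power of either equals $\e$, since each fixes a coordinate that $\e$ moves. The pluricanonical form on $Y$ is $\omega$ for odd $n$ and $\omega^2$ for even $n$. This gives the orders and indices stated in the examples.

\begin{rem}\label{three}
For $p=3$, the involution exchanging $x_{i1}$ and $x_{i2}$ for all $i$ normalizes $\langle\e\rangle$ and has determinant $(-1)^{h+1}$. If $n=2h+1\equiv1\pmod4$, its product with $\s_1$ has index $2\cdot3^{(n+1)/2}$. In dimension three, the quotients in Example \ref{fermat} are known: they belong to the sixteen families of Batyrev and Kreuzer \cite{BK}.
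\end{rem}

\section{Determinants of cohomology}\label{determinants}

Let $a,b\colon W\to Y$ be two birational morphisms of smooth projective varieties of dimension $n\geq1$. A \emph{linearized bundle} is a vector bundle $E$ on $Y$ with an isomorphism $\alpha\colon a^*E\to b^*E$. It determines an automorphism
\[T_i\colon H^i(Y,E)\xrightarrow{\ a^*\ }H^i(W,a^*E)\xrightarrow{\ \alpha\ }H^i(W,b^*E)\xrightarrow{(b^*)^{-1}}H^i(Y,E)\]
for each $i$. Put
\[\delta(E)=\prod_i(\det T_i)^{(-1)^i}\in\C^*,\]
and extend $\delta$ to formal integral combinations of linearized bundles, taking sums to products. Such combinations are multiplied by the tensor product. We write $1$ for $\O_Y$ with its obvious linearization.

\begin{thm}\label{key}
If $E_0,\dots,E_{n+1}$ are linearized bundles of ranks $r_0,\dots,r_{n+1}$, then
\[\delta\Bigl(\prod_{i=0}^{n+1}(E_i-r_i)\Bigr)=1.\]
\end{thm}

The idea is that the mapping torus of $b\circ a^{-1}$ is covered by $n+2$ open sets, on the $i$-th of which $E_i$ is trivial. We replace the mapping torus by a finite diagram of varieties.

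For a smooth variety $V$, let $K(V)$ be the $K$-theory spectrum of perfect complexes. It is a commutative ring spectrum, contravariant in $V$. We use the following Zariski descent theorem \cite[Theorem 8.1]{TT}: for open subsets $V',V''$, the spectrum $K(V'\cup V'')$ is the homotopy fibre product of $K(V')$ and $K(V'')$ over $K(V'\cap V'')$.

\begin{proof}
\noindent{\bf Step 1: the mapping torus.}
Take a polygon with vertices $v_0,\dots,v_{n+1}$ and edges $e_0,\dots,e_{n+1}$, where $e_j$ joins $v_j$ to $v_{j+1}$ and $v_{n+2}=v_0$. Its cells form a category, with one arrow from each edge to each of its two endpoints. Define a diagram $\T$ on this category by $\T_{v_0}=Y$ and $\T_c=W$ for all other cells $c$. The arrow $e_0\to v_0$ is sent to $a$, the arrow $e_{n+1}\to v_0$ to $b$, and all other arrows to the identity.

An \emph{open subdiagram} $U$ is a collection of open sets $U_c\subset\T_c$ mapped into one another by the arrows. Unions and intersections are taken cell by cell. Put
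\[K(U)=\holim_cK(U_c),\qquad K_0(U)=\pi_0K(U).\]
Then $K_0(U)$ is a commutative ring. A vector bundle on $U$, meaning bundles on the $U_c$ with identifications along the arrows, has a class in $K_0(U)$. These classes respect sums and tensor products.

A linearized bundle $E$ gives a bundle on $\T$. We take $E$ on $\T_{v_0}$ and $a^*E$ on all other cells, and use $\alpha$ along the arrow $e_{n+1}\to v_0$. Denote its class by $[E]$.\\

\noindent{\bf Step 2: $\delta$ factors through $K_0(\T)$.}
For a perfect complex $P$ on $Y$, the natural maps from $R\Gamma(Y,P)$ to $R\Gamma(W,a^*P)$ and to $R\Gamma(W,b^*P)$ are quasi-isomorphisms. The indexing category has no composable non-identity arrows, so there are no further compatibilities to check. Thus the functors $R\Gamma(\T_c,-)$ define a map to the homotopy limit of the constant diagram,
\[K(\T)\longrightarrow\holim_cK(\C)=\operatorname{Map}(S^1,K(\C)).\]
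The group $\pi_0$ of the target is $K_0(\C)\oplus K_1(\C)=\Z\oplus\C^*$. A local system of vector spaces on $S^1$ has class (rank, determinant of the monodromy). By additivity, a local system of complexes has as its class the alternating sum of the classes of its cohomology.

The image of $[E]$ is the class of the local system $R\Gamma(Y,E)$ with monodromies $T_i$, for a suitable orientation of $S^1$. Its second component is $\delta(E)$. It therefore suffices to prove
\begin{equation}\label{nil}
\prod_{i=0}^{n+1}([E_i]-r_i)=0\quad\text{in }K_0(\T).
\end{equation}

\noindent{\bf Step 3: a covering.}
We choose dense open sets $Y_i\subset Y$ with $E_i|_{Y_i}$ trivial, such that any $k$ of the closed sets
\[D_i=W\setminus(a^{-1}Y_i\cap b^{-1}Y_i)\]
meet in dimension at most $n-k$. This is done successively. Pick a point on each irreducible component of each intersection of the earlier sets $D_j$, and require $Y_i$ to contain the images of these points under $a$ and $b$. This is possible because a vector bundle on a projective variety is trivial near any finite set. In particular, each point of $W$ lies outside at least two of $D_0,\dots,D_{n+1}$.

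Remove $v_0$ and $e_i$ from the polygon. Two arcs remain: the first runs from $v_0$ forward to $e_i$, and the second from $e_i$ forward to $v_0$. One of them may be empty. Define an open subdiagram $U^i$ by
\[U^i_c=\begin{cases}
Y_i&\text{if }c=v_0,\\
a^{-1}Y_i&\text{if $c$ is on the first arc},\\
\emptyset&\text{if }c=e_i,\\
b^{-1}Y_i&\text{if $c$ is on the second arc}.
\end{cases}\]
Pull back a trivialization of $E_i|_{Y_i}$ by $a$ along the first arc. Along the second arc, pull it back by $b$ and apply $\alpha^{-1}$. Since $U^i_{e_i}$ is empty, this trivializes the bundle on $U^i$. Hence $[E_i]-r_i$ restricts to zero in $K_0(U^i)$.

The $U^i$ cover $\T$. Indeed, let $c\neq v_0$ and $w\in\T_c=W$. There are two indices $i$ with $w\notin D_i$. For at least one of them $c\neq e_i$, and then $w\in U^i_c$. The $Y_i$ cover $Y$ because $a$ is surjective.\\

\noindent{\bf Step 4: products.}
Let $U,V$ be open subdiagrams and $x,y\in K_0(U\cup V)$, with $x|_U=0$ and $y|_V=0$. We claim that $xy=0$. Homotopy limits preserve homotopy fibre products. So Zariski descent gives an equivalence of $K(U\cup V)$-modules
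\[\operatorname{fib}\bigl(K(U\cup V)\to K(V)\bigr)\simeq\operatorname{fib}\bigl(K(U)\to K(U\cap V)\bigr).\]
The class $y$ lifts to $\pi_0$ of the left side. On $\pi_0$ of the right side, $x$ acts through $x|_U=0$. This proves the claim. Applying it successively to $U^0,\dots,U^{n+1}$ gives \eqref{nil}.
\end{proof}

We apply the theorem to flat bundles. Let a finite group $G$ act freely on a smooth projective $n$-fold $X$, and let $\varphi\in\Bir(X)$ normalize $G$. Put $\Gamma=G\rtimes\langle t\rangle$, where $t$ has infinite order and acts on $G$ by conjugation by $\varphi$. Sending $t$ to $\varphi$, we let $\Gamma$ act on $H^i(\O_X)$ by $\gamma\mapsto(\gamma^{-1})^*$. For a finite-dimensional representation $\rho$ of $\Gamma$, put
\begin{equation}\label{delta}
\delta(\rho)=\prod_i\det\bigl(t\mid (H^i(\O_X)\otimes\rho)^G\bigr)^{(-1)^i}.
\end{equation}
This defines a homomorphism from the additive group of the representation ring $R(\Gamma)$ to $\C^*$. Let $J\subset R(\Gamma)$ be the ideal of elements of dimension zero.

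\begin{cor}\label{flat}
The homomorphism $\delta$ is trivial on $J^{n+2}$.
\end{cor}

\begin{proof}
Let $\pi\colon X\to Y=X/G$ be the quotient map, and let $\s\in\Bir(Y)$ be induced by $\varphi$. Choose $a,b\colon W\to Y$ with $b=\s\circ a$. Put $E_\rho=(\pi_*\O_X\otimes\rho)^G$.

The map $\varphi$ gives a birational map over $W$ between the two pullbacks of $X$ by $a$ and $b$. It is an isomorphism, because both are normal and finite over $W$. Together with $\rho(t)$, it defines a linearization of $E_\rho$. The induced automorphism of $H^i(Y,E_\rho)=(H^i(\O_X)\otimes\rho)^G$ is $t$.

As $\pi$ is \'etale, $\rho\mapsto E_\rho$ respects tensor products and ranks. Finally, $J^{n+2}$ is additively generated by the products $\prod_{i=0}^{n+1}(\rho_i-\dim\rho_i)$, so Theorem \ref{key} applies.
\end{proof}

\section{Bounds for the index}\label{bounds}

Throughout this section $\varphi$ is a lift of $\s$ to the covering variety $X$, and $\lambda=\lambda(\varphi)$. By Serre duality, $t$ acts on the line $H^n(\O_X)$ by $\lambda$. If $\varphi$ commutes with the covering group, we regard the characters of that group as characters of $\Gamma$ that are trivial on $t$.\\

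\noindent{\bf Proof of Theorem \ref{even}.}
Here $G=\{1,\e\}$, so $\varphi$ commutes with $G$, and $\e$ acts on $H^n(\O_X)$ by $-1$. Let $x$ be the non-trivial character of $G$. Formula \eqref{delta} gives $\delta(1)=1$ and $\delta(x)=\lambda$. Since
\[(1-x)^{n+2}=2^{n+1}(1-x),\]
Corollary \ref{flat} gives $\lambda^{2^{n+1}}=1$. The map $\s$ acts on $H^0(\O_Y(2K_Y))=\C\omega^2$ by $\lambda^2$. Hence $I(\s)$ divides $2^n$.\qed\\

\noindent{\bf Proof of Theorem \ref{odd}.}
The group $G$ acts trivially on $H^n(\O_X)$, so $\lambda$ does not depend on the lift, and $I(\s)=\ord(\lambda)$. Let $H\subset G$ be a subgroup normalized by $\varphi$. We apply Corollary \ref{flat} to $H$ in place of $G$.

Since $n$ is odd, the factors $\det(t\mid\rho^H)$ coming from $H^0$ and $H^n$ cancel in \eqref{delta}. Thus $\delta(\rho)=\lambda^{-\dim\rho^H}$. Writing $\mult(f)$ for the multiplicity of the trivial representation in $f|_H$, we obtain
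\begin{equation}\label{mult}
\lambda^{\mult(f)}=1\qquad\text{for all }f\in J^{n+2}.
\end{equation}

\noindent{\bf Step 1: a commuting element of order $p$.}
Suppose that $\varphi$ commutes with a subgroup $H$ of order $p$. We show that $\lambda^{p^\nu}=1$.

Let $R=R(H)=\Z[x]/(x^p-1)$. The substitution $x\mapsto\zeta_p$ maps the ideal $(1-x)R$ bijectively onto $\mathfrak p=(1-\zeta_p)\subset\Z[\zeta_p]$, and it maps $(1-x)^{n+2}R$ onto $\mathfrak p^{n+2}$. We have $(p)=\mathfrak p^{p-1}$ and $(\nu+1)(p-1)\geq n+2$. Therefore the two elements
\[p^{\nu+1}(1-x),\qquad p^\nu(p-1-x-x^2-\dots-x^{p-1})\]
of $(1-x)R$ lie in $(1-x)^{n+2}R$. Their multiplicities are $p^{\nu+1}$ and $p^\nu(p-1)$. So \eqref{mult} gives $\lambda^{p^\nu}=1$.

If $\s$ induces an inner automorphism of $G$, some lift commutes with all of $G$. This proves (2), whose last assertion follows by applying the bound to each prime dividing $|G|$.\\

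\noindent{\bf Step 2: the part prime to $p$.}
Let $H$ be a Sylow $p$-subgroup of $G$. By the conjugacy of Sylow subgroups, we may choose the lift $\varphi$ to normalize $H$. The regular representation $\rho=\C[H]$ extends to $H\rtimes\langle t\rangle$, with $t$ acting by conjugation on the basis $H$.

Put $f=q-\rho\in J$. After restriction to $H$ we have $f^2=qf$. Hence $\mult(f^{n+2})=q^{n+1}(q-1)$. By \eqref{mult}, $\lambda$ is a root of unity, and the part of its order prime to $p$ divides $q-1$.\\

\noindent{\bf Step 3: the $p$-part.}
Keep $H$ and $\varphi$ as in Step 2. Choose $k$ prime to $p$ such that conjugation by $\varphi^k$ is an automorphism of $H$ of $p$-power order. Its number of fixed elements is congruent to $|H|$ modulo $p$. So $\varphi^k$ commutes with an element of order $p$.

Step 1, applied to $\varphi^k$, gives $\lambda^{kp^\nu}=1$. Thus the $p$-part of $\ord(\lambda)$ divides $p^\nu$. Together with Step 2, this proves (1).\qed\\

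For Theorem \ref{others} we need a computation of the kind made in \cite{Ka}.

\begin{lem}\label{lens}
In $\Z[x]/(x^d-1)$, the element $dM(x-1)$ is divisible by $(x-1)^{n+2}$.
\end{lem}

\begin{proof}
Put $y=x-1$ and write $(1+y)^d-1=d\,y\,g(y)$, where
\[g(y)=\sum_{j\geq0}\frac1{j+1}\binom{d-1}{j}y^j.\]
For $p\nmid d$, the coefficients of $g$ are $p$-integral. For $p\mid d$, the coefficient of $y^j$ has $p$-adic valuation at least $-j/(p-1)$. Since $g(0)=1$, the same statements hold for the power series $1/g$.

Hence the truncation $u(y)$ of $M/g$ to degrees at most $n$ has integer coefficients. It satisfies $u(y)((1+y)^d-1)\equiv dMy$ modulo $y^{n+2}$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{others}.}
(1) Write a generator of $H^0(\O_Y(dK_Y))$ as $f\eta^d$, with $\eta$ a rational $n$-form. Let $X$ be the canonical cover of $Y$. It is \'etale and cyclic of degree $d$, with function field $\C(Y)(f^{1/d})$ and volume form $\omega=f^{1/d}\eta$.

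Suppose that $\s$ multiplies $f\eta^d$ by $\kappa$, and choose $\lambda$ with $\lambda^d=\kappa$. The rule $\varphi^*\omega=\lambda\omega$ defines a lift $\varphi$ commuting with the covering group. Let $x$ be the character with $E_x\simeq\O_Y(K_Y)$.

By Serre duality, the only cohomology of $\O_Y(K_Y)$ is one-dimensional and lies in degree $n$. It is therefore all of $H^n(\O_X)$. Also $n$ is even, because $\chi(\O_Y(K_Y))=\chi(\O_Y)=1$. So $\delta(x)=\lambda$ and $\delta(1)=1$. Corollary \ref{flat} and Lemma \ref{lens} give $\kappa^M=\lambda^{dM}=1$.

(2) We have $H^*(\O_X)=\C[\xi]/(\xi^{m+1})$ with $\deg\xi=2$. The covering group $G$ is cyclic, acts faithfully on $\C\xi$, and has order $d$ dividing $m+1$ \cite[Section 2]{OS}. By faithfulness, $\varphi$ commutes with $G$.

Let $t\xi=\mu\xi$, and let $x$ be the inverse of the character of $G$ on $\C\xi$. The invariants in \eqref{delta} are spanned by the $\xi^i$ with $i\equiv0\pmod d$ for $\rho=1$, and by those with $i\equiv1\pmod d$ for $\rho=x$. There are $(m+1)/d$ of each. Hence $\delta(x-1)=\mu^{(m+1)/d}$.

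As before, we obtain $\mu^{(m+1)M}=1$. Since $\xi$ is the complex conjugate of the class of a symplectic form, the assertion follows.\qed

\section{Classification}\label{classification}

We now prove Theorem \ref{clsn}. By Theorem \ref{even} we may write $I=I(\s)=2^c$, and we assume $c\geq1$. Put $\tau=\s^I$ and $r=\ord(\tau)$, so that $\ord(\s)=rI$.\\

\noindent{\bf Step 1: the symplectic fixed locus.}
Since $\tau$ preserves the bi-canonical form, $\det d\tau=\pm1$ at each of its fixed points. Let $F^{\pm}$ be the corresponding unions of components of the fixed locus.

The holomorphic Lefschetz formula \cite[Theorem 4.6]{AS} expresses the alternating trace of $\tau$ on $H^*(\O_Y)$ as a sum, over the fixed components $F$, of
\begin{equation}\label{local}
\ell(F)=\int_F\operatorname{td}(F)\prod_j(1-\theta_je^{z_j})^{-1}.
\end{equation}
Here $\theta_j\neq1$ are the eigenvalues of $\tau$ on the conormal bundle, and $z_j$ are the corresponding Chern roots. We extend $\ell$ additively to unions of components.

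Since $K_Y$ is torsion, the contribution of $F^\pm$ to the formula for $\O_Y(K_Y)$ is $\pm\ell(F^\pm)$. Both alternating traces equal $1$, because $H^i(\O_Y)=0$ for $i>0$ and $n$ is even. Adding the two formulas gives
\[\ell(F^+)=1.\]

The cyclic group $C=\langle\s\rangle/\langle\tau\rangle$ of order $I$ acts on $F^+$, and this action is free. Otherwise its unique involution, represented by $\s^{I/2}$, would fix a point $P\in F^+$. As $\s^{I/2}$ negates the bi-canonical form, we would get $\det(d\tau)_P=(\det(d\s^{I/2})_P)^2=-1$, a contradiction.\\

\noindent{\bf Step 2: a $2$-adic estimate.}
Each eigenbundle of the conormal bundle of $F^+$ is $\langle\s\rangle$-equivariant. After twisting its linearization by a character of $\langle\s\rangle$, the element $\tau$ acts trivially on it, so it descends to the smooth variety $F^+/C$. Therefore
\begin{equation}\label{sum}
1=I\sum_B\ell(B),
\end{equation}
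where $B$ runs over the components of $F^+/C$, and $\ell(B)$ is given by \eqref{local} for the descended bundles.

Let $v$ be an extension to $\overline{\mathbb Q}$ of the $2$-adic valuation, with $v(2)=1$. For a root of unity $\theta\neq1$, put $w(\theta)=v(1-\theta)$. This equals $2^{1-k}$ if $\theta$ has order $2^k$, and $0$ if the order of $\theta$ is not a power of $2$. Expand
\[(1-\theta e^z)^{-1}=\sum_{k\geq0}\frac{\theta^k}{(1-\theta)^{k+1}}(e^z-1)^k.\]
In $\ell(B)$, only terms of total degree at most $\dim B$ in the $e^{z_j}-1$ survive. Collect the terms by their degree for each eigenvalue. The resulting expressions in the $e^{z_j}-1$ are integral polynomials, symmetric within each eigenbundle, and hence are Chern characters of virtual bundles. By Riemann--Roch, their integrals against $\operatorname{td}(B)$ are integers. Thus
\[v(\ell(B))\geq-\sum_jw(\theta_j)-\dim B\cdot\max_jw(\theta_j),\]
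where an empty maximum is $0$. By \eqref{sum}, some component $B$ satisfies
\begin{equation}\label{ineq}
c\leq\sum_jw(\theta_j)+\dim B\cdot\max_jw(\theta_j).
\end{equation}

\noindent{\bf Step 3: conclusion.}
If $r$ were odd, the right side of \eqref{ineq} would vanish. So $r$ is even, which is the first assertion of the theorem.

Put $w(1)=1$. By \eqref{ineq}, at some point of $F^+$ the $n$ eigenvalues $\theta_1,\dots,\theta_n$ of $d\tau$ satisfy
\[c\leq w(\theta_1)+\dots+w(\theta_n),\]
and each term is at most $1$. At this point $d\tau$ has order $r$ and determinant $1$. So if $k>1$ is the largest power of some prime dividing $r$, at least two eigenvalues have order divisible by $k$.

If $r$ has an odd prime factor or is divisible by $8$, these two eigenvalues contribute at most $1/4$ each. Then $c\leq n-2$, as $c$ is an integer. If $r=4$, they contribute $1/2$ each, and $c\leq n-1$. If $r=2$, then $c\leq n$.

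Hence $c>n-2$ leaves only $(r,c)=(2,n-1)$, $(2,n)$ and $(4,n-1)$. These are the three listed values of $(\ord(\s),I(\s))$, and Section \ref{models} shows that each occurs.\qed

\end{document}
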